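\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fee}{\bm{\Phi}}
\newcommand{\Bit}{\bm{B}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\spike}{\operatorname{spike}}
\newcommand{\coll}{\operatorname{coll}}

\begin{document}

\title[Dimension Reduction by a Capped Metric]{A Short Proof of Algorithmic
Dimension Reduction \\ in the $\ell_1$ Norm for Sparse Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signal of length $d$ that is close to having $m$ nonzero entries can be
approximated from $O(m\log^2 d)$ linear measurements. Gilbert, Strauss, Tropp
and Vershynin showed that this is possible with two properties at once.
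\begin{itemize}
\item {\bf Uniformity.} One matrix serves every signal.
\item {\bf Speed.} Decoding takes $O(m\log^2 m\log^2 d)$ operations, however
widely the entries of the signal vary in size.
\end{itemize}
Their $\ell_1$ error is $O(\log m)$ times the best possible with $m$ terms.

We give a short, self-contained proof of this result, with a simpler matrix
and decoder. The idea is to measure the error $x$ by
$\sum_i\min(|x(i)|,\tau)$. Up to noise, one pass of the decoder halves this
quantity for every $\tau$. It starts at no more than $m\tau$, so $O(\log m)$
passes suffice. The proof also lowers the error factor to a constant, the time
to $O(m\log m\log^2 d)$, and the distortion of the resulting embedding of
sparse vectors to $O(\log d)$.
\end{abstract}

\maketitle

\section{Introduction}

A map $\Fee$ from a set $X\subseteq\ell_1^d$ into $\ell_1^n$ has distortion at
most $D$ if, for some $A>0$,
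\[
 A\,\|f-g\|_1\le\|\Fee f-\Fee g\|_1\le AD\,\|f-g\|_1
 \qquad\text{for all } f,g\in X.
\]
For general finite sets, constant distortion rules out logarithmic
dimension~\cite{BC03}. The situation is better for \emph{$m$-sparse} vectors,
those with at most $m$ nonzero entries~\cite{CS02}. Gilbert, Strauss, Tropp
and Vershynin~\cite{GSTV06} embedded these vectors linearly, in dimension
nearly linear in $m$, by a map that can also be inverted in time nearly linear
in $m$. We prove their theorem in the following sharper form. Throughout,
$d\ge2$, $1\le m\le d$ and $L=\lceil\log_2 d\rceil$.

\begin{thm}\label{thm:embed}
The $m$-sparse vectors of $\ell_1^d$ embed linearly into $\ell_1^n$ with
$n=O(m\log^2 d)$ and distortion $O(\log d)$. Each of them can be computed from
its image in time $O(m\log(2m)\log^2 d)$.
\end{thm}

Theorem~1 of~\cite{GSTV06} has the same dimension, distortion
$O(\log^2 d\log^3 m)$ and time $O(m\log^2 m\log^2 d)$.

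The embedding comes from a recovery theorem for arbitrary signals. Write $f_m$
for the vector that keeps the $m$ entries of $f$ of largest magnitude and is
zero elsewhere, with ties broken by position. Section~\ref{sec:sketch} defines
a random 0-1 matrix $\Fee$ with $O(m\log^2 d)$ rows, and
Section~\ref{sec:decode} defines a deterministic decoder that we call Median
Pursuit.

\begin{thm}\label{thm:main}
With probability at least $1-2d^{-3}$ over $\Fee$, the following holds for all
$f\in\R^d$ at once. From the sketch $V=\Fee f$, Median Pursuit computes in
time $O(m\log(2m)\log^2 d)$ an $m$-sparse vector $\widehat f$ with
\[
 \|f-\widehat f\|_1\le 49\,\|f-f_m\|_1 .
\]
Thus every $m$-sparse signal is recovered exactly.
\end{thm}

Theorem~2 of~\cite{GSTV06} has $C(1+\log m)$ in place of $49$. Since the
weak-$\ell_1$ norm is at most the $\ell_1$ norm, the weak-$\ell_1$ corollary
of that paper follows as well. Our proof also gives robustness to errors in
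the sketch.

\begin{cor}\label{cor:robust}
On the same event, for every $f\in\R^d$ and every input $V$, the output
$\widehat f$ satisfies
\[
 \|f_m-\widehat f\|_1\le 48\,\|f-f_m\|_1+\frac1L\,\|V-\Fee f\|_1 .
\]
\end{cor}

Part of the simplification lies in the scheme itself. Our matrix is a single
level of the hierarchical matrix of~\cite{GSTV06}, and our decoder replaces
their Chaining Pursuit. We obtain each of their guarantees for this scheme,
and we do not reanalyze the original decoder.

\subsection{Related Work}

Random partitions, bit tests, medians and pruning all appear
in~\cite{GSTV06}, and bit tests were used earlier for data
streams~\cite{CM03}. Chaining Pursuit takes a new, smaller matrix in each
pass. Its analysis separates spikes from noise, follows the noise created in
each pass through all later passes, and proves a uniform concentration bound
for every pair of passes.

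Later work replaced such estimates by graph expansion. For exactly sparse
signals, Indyk~\cite{Ind08} used bit tests and voting to shrink the support of
the error geometrically; see also~\cite{BGIKS08}. Berinde, Gilbert, Indyk,
Karloff and Strauss~\cite{BGIKS08} bounded the $\ell_1$ weight of the
collisions in an expander. They deduced the restricted isometry property in
$\ell_1$ (RIP-1), which gives a better embedding than Theorem~\ref{thm:embed}
if fast inversion is not required. Our Lemma~\ref{lem:coll} is their collision
bound with a cap inserted. The iteration ``add a median, then prune'' comes
from the Sparse Matching Pursuit of Berinde, Indyk and
Ru\v{z}i\'c~\cite{BIR08}; see also \cite[Chapter~13]{FR13}. That algorithm
examines all $d$ positions.

The closest work is that of Cheraghchi and Indyk~\cite{CI16}, whose proof is
the simplest we know for uniform $\ell_1$ recovery in time nearly linear in
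the sketch length. They too combine one expander with bit tests and prune
after each pass. Their decoder has separate search and estimation steps, and
it chooses among trials by comparing residual sketches, which RIP-1 justifies.
As in~\cite{BIR08}, the bound on the number of passes grows with the ratio of
signal size to target accuracy. It therefore does not give the running time
of~\cite{GSTV06} for arbitrary real signals. The schemes
of~\cite{PS12,GLPS17,LN18} use fewer measurements than ours, at the price of
slower decoding and a cascade of multilayer hashing systems.
Table~\ref{tab:compare} compares the bounds.

Two points make the present proof short. First, each trial estimates the whole
residual and we take the median of these vectors. We then need no separate
identification step and no RIP-1. Second, we measure progress in the capped
$\ell_1$ metric. One inequality then serves both as the support count
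of~\cite{Ind08} and as the $\ell_1$ contraction of~\cite{BIR08,CI16}. The
capped $\ell_1$ function is familiar as a penalty in statistics~\cite{Zha10},
but we know of no earlier use of it for this purpose.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Approach & Error factor & Measurements & Decoding time\\
\hline\hline
Chaining Pursuit \cite{GSTV06} & $\log m$ & $m\log^2 d$ & $m\log^2 m\log^2 d$\\
Sparse Matching Pursuit \cite{BIR08} & constant & $m\log(d/m)$ & $d\log(d/m)\log R$\\
Optimal expander, bit tests \cite{CI16} & constant & $m\log^2 d$ & $m\polylog(d)\log R$\\
Two-layer hashing \cite{GLPS17} & constant & $m\log d$ & $m^{1+\beta}\polylog d$\\
\hline
Median Pursuit & constant & $m\log^2 d$ & $m\log m\log^2 d$\\
\hline
\end{tabular}
\medskip
\caption{Uniform $\ell_1$ recovery, up to constant factors. Here $R$ is the
ratio of signal size to target accuracy and $\beta>0$ is any constant. The
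fourth row assumes $m=d^{c}$ for a suitable constant $c>0$.}
\label{tab:compare}
\end{table}

\subsection{Organization}

Section~\ref{sec:sketch} defines the matrix. Section~\ref{sec:small}, which
the rest of the paper does not use, stores it in small space.
Section~\ref{sec:decode} gives the decoder and its cost.
Section~\ref{sec:analysis} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:robust}, and Section~\ref{sec:embed} derives
Theorem~\ref{thm:embed}. These three proofs invoke no outside results.

\section{Sketching the Signal}\label{sec:sketch}

Positions are numbered $0,\dots,d-1$, and $e_i$ is the unit vector at position
$i$. We write $x|_b$ for the vector that agrees with $x$ on the set $b$ and
vanishes elsewhere.

\subsection{The partitions}

There are $T=128L$ independent \emph{trials}. Each trial partitions the
positions into $384m$ \emph{buckets} by placing every position independently
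and uniformly at random. Buckets are labelled, so buckets from different
trials count as different, and each position lies in exactly $T$ of them.

\subsection{The bit tests}

Let $\Bit$ be the matrix with rows $0,\dots,L$ whose column $i$ consists of a
$1$ followed by the $L$ binary digits of $i$. The sketch has one block for
each bucket $b$:
\[
 (\Fee f)_b=\Bit\,(f|_b)\in\R^{L+1}.
\]
So $\Fee$ has $384mT(L+1)=O(m\log^2 d)$ rows.

\subsection{Storage and encoding costs}

As in~\cite{GSTV06}, arithmetic operations and comparisons have unit cost, and
we have random access to the table listing the buckets of each position. This
table has $O(d\log d)$ entries. A column of $\Fee$ has at most $T(L+1)$ ones,
so encoding takes time $O(\log^2 d)$ per nonzero entry.

\section{Small Space Construction}\label{sec:small}

The analysis needs only the following property of the partitions.
\begin{itemize}
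\item[($*$)] The trials are independent. Within a trial, any $2m$ or fewer
positions are placed independently, and a given position enters a given bucket
with probability at most $1/(384m)$.
\end{itemize}
We may therefore use polynomial hashing, as in~\cite{GSTV06}. Fix in advance a
prime $P$ between $768d$ and $1536d$. For each trial, draw a uniformly random
polynomial $h$ of degree less than $2m$ over $\mathbb Z_P$, and put $i$ in
bucket $h(i)\bmod 768m$. Any $2m$ values of $h$ are independent and uniform,
and each bucket has probability at most $1/(768m)+1/P\le1/(384m)$. So ($*$)
holds, with twice as many buckets as before.

The matrix is now described by $O(m\log d)$ numbers of $O(\log d)$ bits each.
The decoder consults it only to encode one $m$-sparse vector per pass. A
polynomial of degree less than $k$ can be evaluated at $k$ points in
$k\polylog k$ field operations \cite[Chapter~10]{GG13}, so this version
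decodes in time $m\polylog d$.

\section{Signal Approximation with Median Pursuit}\label{sec:decode}

\subsection{The algorithm}

A block $v=(v_0,\dots,v_L)$ is decoded as though its bucket held a single
nonzero entry. Let $j$ be the integer whose $\ell$th binary digit is $1$
exactly when $|v_\ell|>|v_0-v_\ell|$. Put $\spike(v)=v_0e_j$, or
$\spike(v)=0$ if $j\ge d$. The \emph{median} of $T$ numbers means the
$(T/2)$th smallest.

\begin{center}
\begin{tabular}{|p{.88\textwidth}|}
\hline
\centerline{\textbf{Algorithm: Median Pursuit}}
Input: the sparsity $m$, a sketch $V$, and the partitions.\\[4pt]
Set $x=0$. Repeat the following \emph{pass} $K=\lceil\log_2(2m)\rceil$ times.\\
\hspace{1.5pc}1. For each bucket $b$, let $s_b=\spike\bigl((V-\Fee x)_b\bigr)$.\\
\hspace{1.5pc}2. For each trial $t$, let $z^{(t)}$ be the sum of $s_b$ over its buckets.\\
\hspace{1.5pc}3. Let $z$ be the coordinatewise median of $z^{(1)},\dots,z^{(T)}$.\\
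\hspace{1.5pc}4. Replace $x$ by $(x+z)_m$.\\
Return $\widehat f=x$.\\[2pt]
\hline
\end{tabular}
\end{center}

\subsection{Time costs}\label{sec:time}

Vectors in $\R^d$ are stored as lists of nonzero entries. Since $x$ is
$m$-sparse, Step~1 takes time $O(m\log^2 d)$. It produces $O(m\log d)$ spikes.
Steps 2--4 require only sorting and scanning lists of that length: by position
and trial for the sums, by position and value for the medians, and by
magnitude for the pruning. The zeros that enter a median are counted without
being listed, and a position with no spike has median zero. As $m\le d$, each
sort takes time $O(m\log^2 d)$. The $K$ passes thus take time
$O(m\log(2m)\log^2 d)$ on every input.

\section{Analysis of Median Pursuit}\label{sec:analysis}

\subsection{Overview of the analysis}

For a \emph{cap} $\tau>0$, define
\[
 \rho(x)=\sum_i\min(|x(i)|,\tau)
        =\int_0^\tau\#\{i:|x(i)|>\lambda\}\,d\lambda .
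\]
The function $\min(\,\cdot\,,\tau)$ is nondecreasing and subadditive on
$[0,\infty)$. Hence $\rho$ obeys the triangle inequality, and
\begin{equation}\label{eq:cap}
 \min(\|x\|_1,\tau)\le\rho(x).
\end{equation}
We will show that a pass halves the error, as measured by $\rho$, up to noise.
Once the error is below $\tau$, inequality~\eqref{eq:cap} turns it into an
$\ell_1$ bound. The algorithm does not involve $\tau$, so we may choose the
cap at the end.

We ask only one thing of the partitions, the usual lossless expansion.

\begin{cond}[Few Collisions]\label{cond}
Every set $S$ of at most $2m$ positions satisfies
\[
 \coll(S):=\sum_b\max(|S\cap b|-1,\,0)\le\frac{T}{32}\,|S| .
\]
\end{cond}

Here and below, $\sum_b$ runs over the buckets of all the trials.

\subsection{Deterministic Part}

Assume Condition~\ref{cond}. We first show that, on average, little remains in
a bucket once its largest entry is removed.

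\begin{lemma}[Collisions]\label{lem:coll}
Let $r$ be $2m$-sparse, and let $q_b$ be $r|_b$ with one entry of largest
magnitude set to zero. Then $\sum_b\rho(q_b)\le\frac{T}{32}\rho(r)$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the set $S_\lambda=\{i:|r(i)|>\lambda\}$ has at most $2m$
elements. Exactly $\max(|S_\lambda\cap b|-1,0)$ entries of $q_b$ exceed
$\lambda$ in magnitude. Hence
\[
 \sum_b\rho(q_b)=\int_0^\tau\coll(S_\lambda)\,d\lambda
 \le\frac{T}{32}\int_0^\tau|S_\lambda|\,d\lambda=\frac{T}{32}\,\rho(r).
 \qedhere
\]
\end{proof}

Next, the bit tests either find an entry or lose little by missing it.

\begin{lemma}[One Bucket]\label{lem:bucket}
Let $v=\Bit(ae_i+u)+y$ with $a\in\R$, $u\in\R^d$ and $y\in\R^{L+1}$, and put
$\delta=\|u\|_1+2\|y\|_1$. Then
$\rho\bigl(ae_i-\spike(v)\bigr)\le3\min(\delta,\tau)$.
\end{lemma}

\begin{proof}
We have $|v_0-a|\le\delta$. If $|a|\le\delta$, then $|v_0|\le2\delta$, and the
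left side is at most
$\min(\delta,\tau)+\min(2\delta,\tau)\le3\min(\delta,\tau)$.

Suppose $|a|>\delta$. The pair $(v_\ell,\,v_0-v_\ell)$ has the form
$(a+\xi,\,\xi')$ if the $\ell$th digit of $i$ is $1$, and $(\xi',\,a+\xi)$ if
it is $0$. Each entry of $u$ contributes to just one of $\xi$ and $\xi'$, so
$|\xi|+|\xi'|\le\|u\|_1+|y_0|+2|y_\ell|\le\delta$. Thus $|a+\xi|>|\xi'|$ and
every digit is read correctly. So $\spike(v)=v_0e_i$, and the left side is at
most $\min(\delta,\tau)$.
\end{proof}

Now fix any signal $f$ and any input $V$, and set
\[
 w=f-f_m,\qquad y=V-\Fee f,\qquad \eta=\|w\|_1+\frac2T\|y\|_1 .
\]

\begin{prop}[One Pass]\label{prop:pass}
If a pass takes the $m$-sparse vector $x$ to $x'$, then for every cap $\tau$,
\[
 \rho(f_m-x')\le\tfrac12\,\rho(f_m-x)+12\eta .
\]
\end{prop}

\begin{proof}
The residual $r=f_m-x$ is $2m$-sparse, and
$(V-\Fee x)_b=\Bit(r|_b+w|_b)+y_b$.

\emph{Buckets.} Write $r|_b=ae_i+q_b$ as in Lemma~\ref{lem:coll}, and apply
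Lemma~\ref{lem:bucket} with $u=q_b+w|_b$. By the triangle inequality
and~\eqref{eq:cap},
\[
 \rho(r|_b-s_b)\le\rho(q_b)+3\bigl(\rho(q_b)+\|w|_b\|_1+2\|y_b\|_1\bigr).
\]
The vector $r-z^{(t)}$ is the sum of $r|_b-s_b$ over the buckets of trial $t$,
and $\sum_b\|w|_b\|_1=T\|w\|_1$. So Lemma~\ref{lem:coll} gives
\begin{equation}\label{eq:trials}
 \sum_t\rho(r-z^{(t)})\le4\sum_b\rho(q_b)+3T\eta
 \le T\Bigl(\frac{\rho(r)}8+3\eta\Bigr).
\end{equation}

\emph{Median.} At each position $i$, at least $T/2$ of the numbers
$z^{(t)}(i)$ are at least as far from $r(i)$ as their median $z(i)$ is.
Capping these distances and summing over $i$ gives
\begin{equation}\label{eq:median}
 \rho(r-z)\le\frac2T\sum_t\rho(r-z^{(t)}).
\end{equation}

\emph{Pruning.} The vector $x'$ keeps the $m$ largest entries of $x+z$, so no
$m$-sparse vector is closer to $x+z$ under $\rho$. In particular, $f_m$ is no
closer, and therefore
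\begin{equation}\label{eq:prune}
 \rho(f_m-x')\le\rho(f_m-x-z)+\rho(x+z-x')\le2\rho(r-z).
\end{equation}
Combining \eqref{eq:trials}--\eqref{eq:prune} proves the claim.
\end{proof}

\begin{prop}[Recovery Error]\label{prop:error}
The output satisfies $\|f_m-\widehat f\|_1\le48\eta$.
\end{prop}

\begin{proof}
Take any cap $\tau>48\eta$. The algorithm starts from $x=0$, and
$\rho(f_m)\le m\tau$. Applying Proposition~\ref{prop:pass} $K$ times, with
$2^K\ge2m$, we get
\[
 \rho(f_m-\widehat f)\le2^{-K}m\tau+24\eta\le\frac\tau2+24\eta<\tau .
\]
By~\eqref{eq:cap}, $\|f_m-\widehat f\|_1<\tau$. Now let $\tau$ decrease to
$48\eta$.
\end{proof}

\subsection{Probabilistic Part}

What remains is the standard union bound for random expanders.

\begin{lemma}[Expansion]\label{lem:random}
Partitions with property {\upshape($*$)}, in particular those of
Section~\ref{sec:sketch}, satisfy Condition~\ref{cond} with probability at
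least $1-2d^{-3}$.
\end{lemma}

\begin{proof}
Fix a set $S$ of size $s$, where $1\le s\le2m$, and reveal the $sT$ placements
of its elements one at a time. Then $\coll(S)$ counts the placements that land
in an already occupied bucket. Whatever the earlier placements were, each does
so with probability at most $2m/(384m)=1/192$. With $k=sT/32=4sL$, it follows
that
\[
 \mathbb P\{\coll(S)\ge k\}\le\binom{32k}{k}192^{-k}
 \le\Bigl(\frac{32e}{192}\Bigr)^k\le2^{-k}\le d^{-4s}.
\]
There are at most $d^s$ sets of size $s$, and
$\sum_{s\ge1}d^{-3s}\le2d^{-3}$.
\end{proof}

\subsection{Stability and Robustness}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:robust}]
By Lemma~\ref{lem:random}, Condition~\ref{cond} holds with probability at
least $1-2d^{-3}$. On that event, Proposition~\ref{prop:error} gives
\[
 \|f_m-\widehat f\|_1\le48\,\|f-f_m\|_1+\frac{96}{T}\,\|V-\Fee f\|_1
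\]
for all $f$ and $V$. Since $96/T<1/L$, this proves the corollary. For the
theorem, take $V=\Fee f$ and use
$\|f-\widehat f\|_1\le\|f-f_m\|_1+\|f_m-\widehat f\|_1$. The output is
$m$-sparse by Step~4, and Section~\ref{sec:time} bounds the time.
\end{proof}

\section{Algorithmic Dimension Reduction}\label{sec:embed}

We pass from robust recovery to an embedding as in~\cite{GSTV06}.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Fix $\Fee$ satisfying Condition~\ref{cond}, and let $f$ and $g$ be $m$-sparse.
On input $V=\Fee g$, Median Pursuit returns $g$ within the stated time.
Corollary~\ref{cor:robust}, applied to $f$ and this $V$, gives the first
inequality in
\[
 L\,\|f-g\|_1\le\|\Fee f-\Fee g\|_1\le128L(L+1)\,\|f-g\|_1 .
\]
The second holds because each column of $\Fee$ has $\ell_1$ norm at most
$T(L+1)$. So the distortion is at most $128(L+1)$.
\end{proof}

\section{Conclusions}

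Uniform, stable and robust recovery in time $O(m\log(2m)\log^2 d)$ follows
from one union bound and one contraction inequality. For small $\tau$, the
quantity $\rho/\tau$ counts the wrong entries, and for large $\tau$, $\rho$ is
the $\ell_1$ error. A cap at the noise level gives the pass count of the first
and the stability of the second. Mistakes made in one pass become part of the
residual that the next pass contracts. They therefore need no separate
accounting, and the factor $\log m$ in the error of~\cite{GSTV06} does not
arise.

We have not optimized the constants. The bit tests still cost a factor
$\log d$ in the number of measurements, and it would be interesting to remove
it by an argument of similar length.

\end{document}
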